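\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Exotic spheres in definite $4$-manifolds]{Exotic $2$-spheres with simply-connected complement in definite $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homologous $2$-spheres in a closed simply-connected $4$-manifold are topologically isotopic whenever their complements are simply-connected. We show that the smooth version of this statement fails in definite $4$-manifolds. For every even $m \ge 8$ we construct two topologically isotopic spheres in $\#m\CP$ whose complements are simply-connected and not diffeomorphic. In $\#4\CP$ we construct a sphere with simply-connected complement which is topologically, but not smoothly, isotopic to its complex conjugate. The obstructions come from the Seiberg--Witten invariants of the closed indefinite manifolds obtained by exchanging the sphere for a chain of $(-2)$-spheres.
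\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, simply-connected, smooth $4$-manifold. A $2$-sphere in $X$ with simply-connected complement is determined up to topological isotopy by its homology class \cite{boy2,lw,sun}. It need not be determined up to smooth isotopy \cite{akb,akmr}. However, the counterexamples known to us all lie in indefinite manifolds, where one can draw on exotic closed $4$-manifolds and on their Seiberg--Witten invariants. In this paper we settle the question of whether such spheres exist in a definite manifold. They do, and the manifold can be taken to be a standard connected sum of projective planes.

\begin{theorem}\label{thm:A}
Let $m \ge 8$ be even. There are smoothly embedded spheres $S_0, S_1 \subset \#m\CP$ with the following properties:
\begin{itemize}
\item[(1)] The complements of $S_0$ and $S_1$ are simply-connected.
\item[(2)] $S_0$ and $S_1$ are topologically isotopic.
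\item[(3)] The complement of $S_0$ contains a smoothly embedded torus of positive self-intersection, while the complement of $S_1$ does not. In particular, the complements are not diffeomorphic.
\end{itemize}
\end{theorem}

Our second result takes place in a smaller manifold and has a different mechanism. Forming the connected sum at real points gives a complex conjugation $c$ on $\#4\CP$, which acts as $-1$ on second homology. For an oriented sphere $S$, let $\overline{S}$ denote $c(S)$ with its orientation reversed. Then $S$ and $\overline{S}$ are homologous.

\begin{theorem}\label{thm:B}
The class $(3,3,1,1) \in H_2(\#4\CP ; \mathbb{Z})$ is represented by a smoothly embedded sphere with simply-connected complement. Any such sphere $S$ is topologically isotopic to $\overline{S}$, but is not smoothly isotopic to $\overline{S}$.
\end{theorem}

We make no claim about $\#m\CP$ when $m$ is odd or $m = 2,6$.

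\subsection{Method}

Let $D(k)$ be the disc bundle over $S^2$ with Euler number $k > 0$. It has the same oriented boundary as the linear plumbing of $k-1$ spheres of square $-2$. So a sphere of square $k$ can be exchanged for such a chain, and conversely. The exchange takes a positive definite manifold to an indefinite one, whose Seiberg--Witten invariants may be non-zero.

For Theorem \ref{thm:A} we start on the indefinite side, with a rational blowdown of an elliptic surface in which one chain of $(-2)$-spheres accounts for all of $b_-$. The exchange gives a positive definite manifold containing a sphere. The main task is to show that this manifold is standard, which we do by finding a torus action on it.

For Theorem \ref{thm:B} we start on the definite side, with a sphere built from four twists. The exchange gives a homotopy $K3$ surface. Charge conjugation forces its Seiberg--Witten invariant to be odd, and the sign of this invariant is reversed by complex conjugation.

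\subsection{Relation to other works}

The closest results are those of Akbulut \cite{akb} and Auckly--Kim--Melvin--Ruberman \cite{akmr} mentioned above, and the non-isotopic surfaces detected by Baraglia \cite{bar1} with families of Seiberg--Witten equations. These concern indefinite manifolds. Exotic surfaces in definite manifolds have been obtained in other ways. Rim surgery \cite{fs2} and its twisted version \cite{kim} apply to surfaces of positive genus. Real Seiberg--Witten theory has produced exotic surfaces and involutions \cite{miy,bar2,jt}, including Miyazawa's projective planes in $S^4$. The invariants used there are those of a double branched cover, and a surface with simply-connected complement has no such cover.

Several ingredients of our proofs are borrowed. The rational blowdown of $E(n)$ used in Section \ref{sec:A} is due to Fintushel and Stern \cite{fs1}. The use of a sphere of square zero to recognise a standard manifold follows Moishezon and Gompf \cite{moi,gom}, and related constructions occur for genus one broken Lefschetz fibrations \cite{bk,hay}. Our torus action comes from a smooth form of Symington's nodal trade \cite{sym}. In Section \ref{sec:B}, the passage from a characteristic sphere to a spin manifold is that of Kervaire and Milnor \cite{km}. The obstruction is Donaldson's constraint on diffeomorphisms of $K3$ \cite{don}, in the form given by Morgan and Szab\'o \cite{ms}. Degtyarev \cite{deg} used Donaldson's constraint in a similar way in his study of singular plane sextics. The fact that the figure-eight knot can be untied by two twists of the same sign, with linking numbers $1$ and $3$, appears in \cite{acmps}.

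\subsection{Structure of the paper}

Section \ref{sec:pre} contains the topological isotopy theorem and two local constructions. Theorem \ref{thm:A} is proved in Section \ref{sec:A} and Theorem \ref{thm:B} in Section \ref{sec:B}. The last two sections are independent of each other.

\section{Preliminaries}\label{sec:pre}

Manifolds and embeddings are smooth, corners are rounded without comment, and $\nu(\,\cdot\,)$ denotes a closed regular neighbourhood. Homology has integer coefficients unless others are shown. We often use Cerf's theorem that every orientation preserving diffeomorphism of $S^3$ is isotopic to the identity \cite{cerf}.

\subsection{Topological isotopy}

The following is a special case of the results of \cite{boy2,sun}. We recall the argument to make clear that it applies to definite manifolds.

\begin{proposition}\label{prop:top}
Let $S,S'$ be oriented spheres in a closed simply-connected $4$-manifold $X$. Suppose that both have simply-connected complement and represent the same class $\xi$, with $\xi^2 \neq 0$. Then a topological ambient isotopy takes $S$ to $S'$.
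\end{proposition}
\begin{proof}
We use the following theorem of Boyer \cite{boy1}. Let $N,N'$ be compact, oriented, simply-connected smooth $4$-manifolds bounded by rational homology spheres. Let $\varphi\colon \partial N \to \partial N'$ be an orientation preserving homeomorphism and $\Lambda\colon H_2(N) \to H_2(N')$ an isometry. If $\Lambda$ induces $\varphi_*$ on the discriminant groups $H_1(\partial N), H_1(\partial N')$, then $\varphi$ extends to a homeomorphism inducing $\Lambda$.

Let $N,N'$ be the exteriors of $S,S'$ and let $\varphi$ come from an isomorphism of oriented normal bundles. For each exterior, second homology is $\xi^\perp$ and relative second homology is $H_2(X)/\mathbb{Z}\xi$. The boundary map sends $x$ to $x \cdot \xi$ times the meridian. So Boyer's theorem applies with $\Lambda$ the identity. We obtain a homeomorphism of $X$ which takes $S$ to $S'$ and acts trivially on $H_2(X)$. Such a homeomorphism is isotopic to the identity \cite{per,qui,gghkp}.
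\end{proof}

\subsection{Circle actions near a singular fibre}\label{sec:circle}

Let $\pi$ be the standard elliptic fibration over a disc $D$ with one singular fibre, of type $I_k$, over the centre. Its smooth fibres are groups, and the vanishing cycle is represented by a circle subgroup. Translation by this subgroup defines a circle action on $\pi^{-1}(D)$. The action is free except at the $k$ nodes, where it has weights $(1,-1)$. The orbit space is $D \times S^1$ and $\pi$ is projection to $D$. The nodes divide $\{0\} \times S^1$ into $k$ arcs, whose preimages are the components of the singular fibre.

Take an arc of $\{0\} \times S^1$ through all the nodes, and let $O$ be a $3$-ball with this arc in its interior. The preimage of $O$ is a regular neighbourhood of a chain of $k-1$ spheres of square $-2$. (Here and below, a neighbourhood of the empty chain means a $4$-ball.) Its boundary is a circle bundle over $\partial O$. To \emph{collapse $O$} means to delete the interior of this neighbourhood and collapse each boundary orbit to a point. Equivalently, we replace the neighbourhood by the disc bundle associated to its boundary.

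This disc bundle is $D(k)$. Indeed, for one fixed point of weights $(1,1)$ the operation is the usual blow-up. Hence a fixed point of weights $(1,-1)$ contributes $+1$ to the Euler number, and these contributions add.

\subsection{Rational blowdown in the presence of a dual sphere}

Let $p \ge 2$. Let $C$ be a chain consisting of a chain $G$ of $p-2$ spheres of square $-2$, followed by a sphere $s$ of square $-(p+2)$. The rational blowdown along $C$ replaces $\nu(C)$ by a rational homology ball $B_p$, described in \cite{fs1} as follows. In the Hirzebruch surface $\mathbb{F}_{p-1}$, let $\Gamma_-$ be the negative section, and let $\Gamma$ be a section of square $p+1$ meeting $\Gamma_-$ transversely in one point. Then
\[
B_p = \mathbb{F}_{p-1} \setminus \Int \nu(\Gamma \cup \Gamma_-).
\]
Since $\mathbb{F}_{p-1}$ is simply-connected, $\pi_1(B_p)$ is normally generated by the image of $\pi_1(\partial B_p)$.

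\begin{lemma}\label{lem:dual}
Extend $C$ by a sphere $R$ of square $0$ meeting $s$, and let $Q$ be the linear plumbing on $G \cup s \cup R$.
\begin{itemize}
\item[(1)] Surgery on $R$ turns $Q$ into a regular neighbourhood of $G$.
\item[(2)] Rational blowdown along $C$ turns $Q$ into $D(p-1)$.
\end{itemize}
\end{lemma}
\begin{proof}
In the usual Kirby diagram of $Q$, the sphere $R$ is a $0$-framed meridian of $s$. Surgery changes it to a dotted circle, which cancels $s$ and links nothing else. This proves (1).

For (2), recall the toric description of a linear plumbing with squares $m_1, \dots , m_k$. It is a quotient of $T^2 \times D^2$ in which circles $w_0, \dots , w_{k+1} \in \mathbb{Z}^2$ are collapsed over consecutive arcs of $\partial D^2$, where
\[
\det(w_i,w_{i+1}) = 1, \qquad w_{i-1} + w_{i+1} = -m_i w_i.
\]
One further arc of $\partial D^2$ gives the boundary of the plumbing. Removing a neighbourhood of a subchain replaces the corresponding arcs by another boundary arc.

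Put $b = p-1$. For $Q$ we may take $w_j = (1,j)$ for $0 \le j \le b$, and then $w_{b+1} = (p+1,p^2)$ and $w_{b+2} = (-1,-b)$. Thus $Q \setminus \Int \nu(C)$ is given by the cyclic sequence of arcs
\[
w_{b+1}, \; w_{b+2}, \; \partial Q, \; w_0, \; \partial \nu(C), \qquad \text{with } w_0 = -b\,w_{b+1} - p^2 w_{b+2}.
\]
For the plumbing $\nu(\Gamma \cup \Gamma_-)$ we may take $v_0 = (-p-1,-1)$, $v_1 = (1,0)$, $v_2 = (0,1)$ and $v_3 = (-1,b)$. Thus $\nu(\Gamma \cup \Gamma_-) \setminus \Int \nu(\Gamma_-)$ is given by
\[
v_0, \; v_1, \; \partial \nu(\Gamma_-), \; v_3, \; \partial \nu(\Gamma \cup \Gamma_-), \qquad \text{with } v_3 = -b\,v_0 - p^2 v_1.
\]
The element of $SL(2,\mathbb{Z})$ taking $(w_{b+1},w_{b+2})$ to $(v_0,v_1)$ identifies these two oriented cobordisms. We use this identification to glue in $B_p$. The blowdown of $Q$ is then $\mathbb{F}_b \setminus \Int \nu(\Gamma_-) \cong D(b)$.
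\end{proof}

\section{Spheres with non-diffeomorphic complements}\label{sec:A}

Throughout this section we fix $n \ge 4$ and set
\[
a = 9n+3, \qquad b = n-3, \qquad p = n-2.
\]
We will prove Theorem \ref{thm:A} for $m = 2n$.

\subsection{An elliptic fibration}

Let $x,y$ be simple closed curves on the one-holed torus which meet once. Let $\alpha = t_y$ and $\beta = t_x$ be the right-handed Dehn twists about them, and put $x_k = \alpha^k(x)$. Each $x_k$ meets $y$ once. With suitable orientations, $x_k$ is conjugate to $xy^k$ in the fundamental group, which is free on $x$ and $y$.

\begin{lemma}\label{lem:word}
There are integers $k_0, k_1, \dots , k_{2n}$ with $k_2 - k_1 = 3$ and $k_3 - k_2 = 4$ such that
\[
t_{x_{k_1}} \cdots t_{x_{k_{2n}}} \, t_{x_{k_0}}^{\,b} \, t_y^{\,a} = t_\partial^{\,n},
\]
where $t_\partial$ is the twist about the boundary.
\end{lemma}
\begin{proof}
The element $z = (\alpha\beta\alpha)^2$ is central and $z^2 = t_\partial$. Centrality and the braid relation give
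\[
\beta\alpha^2\beta\alpha^2 = z, \qquad \alpha\beta\alpha^3\beta\alpha = z\beta.
\]
The first identity says that $\beta\alpha^4 = z\alpha^{-2}\beta^{-1}\alpha^2$, and so
\[
z^b = (\beta\alpha^4)^b \alpha^{-2}\beta^b\alpha^2.
\]
Applying the second identity repeatedly to the leftmost $\beta$ gives, for $r \ge 1$,
\[
z^r\beta = \alpha^r \beta\alpha^3 (\beta\alpha^4)^{r-1} \beta\alpha .
\]
Take $r = n+3$, so that $r+b = 2n$. Combining the two formulas, we find
\[
t_\partial^{\,n} = \alpha^r \beta\alpha^3 (\beta\alpha^4)^{r-1} \beta\alpha^5 (\beta\alpha^4)^{b-1} \alpha^{-2}\beta^b\alpha^2 .
\]
This word has $2n$ single letters $\beta$ before the factor $\beta^b$. The total exponent of $\alpha$ is $5r+4b = a$. Now move all powers of $\alpha$ to the right, using $\alpha^k\beta\alpha^{-k} = t_{x_k}$. The first three indices are $r$, $r+3$ and $r+7$.
\end{proof}

The lemma defines an elliptic fibration $\pi\colon E \to S^2$ with a section $s$ of square $-n$. It has $2n$ nodal fibres, a fibre $F_b$ of type $I_b$ and a fibre $F_a$ of type $I_a$. We build $E$ by gluing the standard models of \textsection\ref{sec:circle} to a flat bundle with fibre $\mathbb{R}^2/\mathbb{Z}^2$. In this way the smooth fibres are groups and $s$ is the zero section.

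There are $2n+b+a = 12n$ nodes, so $E$ is the elliptic surface $E(n)$ with its usual fibre class $F$ \cite{moi}, \cite[Chapter 8]{gs}. In particular $b_+(E) = 2n-1$, $b_-(E) = 10n-1$, and $(n-2)F$ is a Seiberg--Witten basic class.

Let $\Theta$ be the component of $F_a$ which meets $s$. The other $a-1$ components form a chain $A$. From $F_b$, omit one component adjacent to the component meeting $s$. This leaves a chain $G$ of $b-1 = p-2$ spheres, met by $s$ at one end. (If $b=1$, then $G$ is empty.) Since $s^2 = -(p+2)$, the chain $C = G \cup s$ can be rationally blown down. It is disjoint from $A$.

\begin{lemma}\label{lem:pi1}
$E \setminus (A \cup C)$ is simply-connected.
\end{lemma}
\begin{proof}
The fundamental group of $U = E \setminus (F_a \cup F_b \cup s)$ surjects onto that of $E \setminus (A \cup C)$. The space $U$ is a Lefschetz fibration over an annulus with once-punctured torus fibres. So $\pi_1(U)$ is generated by $x$, $y$ and any loop which projects to a generator of the fundamental group of the annulus.

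The vanishing cycles give the relations $xy^{k_1} = xy^{k_2} = xy^{k_3} = 1$. Hence $y^3 = y^4 = 1$, and so $x = y = 1$. For the remaining generator we can take a meridian of $\Theta$, and this bounds a disc in $E \setminus (A \cup C)$.
\end{proof}

\subsection{The sphere $S_1$}

Let $\widetilde{M}$ be obtained from $E$ by replacing $\nu(A)$ with $D(a)$, as in \textsection\ref{sec:circle}, and let $S \subset \widetilde{M}$ be the zero section of $D(a)$. Let $Y$ and $M$ be the rational blowdowns of $E$ and $\widetilde{M}$ along $C$. We write $S_1$ for the sphere $S$ regarded as lying in $M$. Then
\begin{equation}\label{eq:comp}
M \setminus S_1 \cong Y \setminus A.
\end{equation}

\begin{proposition}\label{prop:S1}
$M$ is simply-connected and positive definite, with $b_2(M) = 2n$. The complement $M \setminus S_1$ is simply-connected and contains no embedded torus of positive self-intersection.
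\end{proposition}
\begin{proof}
The exterior of $S_1$ is the union of $B_p$ with the exterior of $A \cup C$ in $E$. By Lemma \ref{lem:pi1} it is simply-connected. Hence so are $M$ and $Y$. Counting the spheres removed and added, we have
\[
b_+(M) = (2n-1)+1 = 2n, \qquad b_-(M) = (10n-1) - (a-1) - (p-1) = 0.
\]

We now use the rational blowdown formula \cite[\textsection 8]{fs1}, \cite[\textsection 8.5]{gs}. When $b_+ > 1$, a basic class which evaluates to $p$ on $s$ and to $0$ on each sphere of $G$ descends to a basic class of the blowdown. The class $(n-2)F$ has these properties. So $Y$ has a basic class, and $b_+(Y) = 2n-1 > 1$.

By the adjunction inequality \cite[Theorem 2.4.8]{gs}, a surface of genus $g$ and positive square $q$ in $Y$ satisfies $2g-2 \ge q$. Thus $Y$ contains no torus of positive square. By \eqref{eq:comp}, neither does $M \setminus S_1$.
\end{proof}

\subsection{Identification of $M$}\label{sec:std}

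Let $D$ be a small disc centred at $\pi(F_a)$ and let $\Delta = S^2 \setminus \Int D$. Over $\partial \Delta$, the circle subgroup in the class $y$ acts freely on the fibres. Let $\overline{E}$ be the closed manifold obtained from $\pi^{-1}(\Delta)$ by collapsing each of these orbits to a point. The image of $\pi^{-1}(\partial\Delta)$ is an embedded torus $T \subset \overline{E}$.

\begin{lemma}\label{lem:R}
There is a sphere $R \subset \widetilde{M}$ of square $0$ with the following properties:
\begin{itemize}
\item[(1)] $R$ is disjoint from $G$, meets $s$ transversely in one point, and has $R \cdot S = 0$.
\item[(2)] Surgery on $R$ turns $\widetilde{M}$ into $\overline{E}$. Outside the surgery region, $S$ coincides with $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Use the orbit space $D \times S^1$ of $\pi^{-1}(D)$, with coordinates in which $s$ projects to $D \times \{\theta\}$. Write $S^1 = J \cup J'$ as a union of two arcs with common endpoints, so that the nodes lie over the interior of $J$ and $\theta$ lies in the interior of $J'$. Then $\widetilde{M}$ is obtained by collapsing $O = D \times J$, and $S$ is the copy of $\partial O$ which results.

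Let $R \subset \widetilde{M}$ be the preimage of $\{0\} \times J'$. The orbits over the endpoints of this arc have been collapsed, so $R$ is a sphere on which the circle acts by rotation. The preimage of $D \times J'$ is a product neighbourhood $R \times D$. The sphere $R$ meets $s$ over $\theta$, and meets $S$ at its two poles, with opposite signs. This proves (1).

Surgery replaces $R \times D$ by $B^3 \times \partial D$, where $B^3$ is swept out by discs bounded by the orbits in $R$. Its effect is to delete the interior of $R \times D$ and collapse the orbits over $\partial D \times J'$. The orbits over $\partial D \times J$ have been collapsed already. So the result is $\overline{E}$, and (2) follows.
\end{proof}

Let $Q = \nu(G \cup s \cup R)$ and $W = \widetilde{M} \setminus \Int Q$. Lemmas \ref{lem:dual} and \ref{lem:R} give decompositions
\begin{equation}\label{eq:two}
\overline{E} = W \cup Q', \qquad M = W \cup Q'',
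\end{equation}
where $Q'$ is a regular neighbourhood of $G$ and $Q'' \cong D(b)$.

The factorisation in Lemma \ref{lem:word} is read off from arcs joining the critical values in $\Delta$ to a point of $\partial\Delta$. Separate the endpoints of these arcs slightly along $\partial \Delta$, and thicken the arcs to disjoint half-discs $H_0, H_1, \dots , H_{2n}$. Each $H_i$ meets $\partial\Delta$ in an arc and contains one critical value, with vanishing cycle $x_{k_i}$. In particular $H_0$ contains $\pi(F_b)$. Let $V_i \subset \overline{E}$ be the part lying over $H_i$.

The circle subgroup in the class $x_{k_i}$ acts on $\pi^{-1}(H_i)$. It commutes with the circle $y$, so it acts on $V_i$. Since $x_{k_i}$ and $y$ form a basis for the homology of the fibre, it acts freely and transitively on each collapsed fibre over $H_i \cap \partial\Delta$. The orbit space $O_i$ is therefore obtained from $H_i \times S^1$ by collapsing the circles over an arc of $\partial H_i$. This is a $3$-ball, and the action is free except at the nodes. It follows that $V_1, \dots , V_{2n}$ are $4$-balls and that $V_0$ is a regular neighbourhood of $G$.

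Define $M'$ by collapsing $O_0$ in $\overline{E}$. That is,
\[
M' = (\overline{E} \setminus \Int V_0) \cup D(b).
\]

\begin{proposition}\label{prop:std}
There is an orientation preserving diffeomorphism $\Phi\colon M \to M'$ which agrees on $W$ with a diffeomorphism of $\overline{E}$ isotopic to the identity. Moreover, $M' \cong \#2n\CP$.
\end{proposition}
\begin{proof}
Both $Q'$ and $V_0$ are regular neighbourhoods of $G$, so an ambient isotopy of $\overline{E}$ takes $Q'$ to $V_0$. Its final map identifies $W$ with $\overline{E} \setminus \Int V_0$. Every orientation preserving diffeomorphism of the lens space $\partial D(b)$ is isotopic to the identity or to complex conjugation \cite{bon,cerf}, and so extends over $D(b)$. By \eqref{eq:two}, the identification extends to a diffeomorphism $\Phi$.

Let $\Pi$ be the closure of $\Delta \setminus \bigcup_i H_i$. This is a disc without critical values, so $\pi^{-1}(\Pi)$ is a trivial bundle of groups and $T^2$ acts on it by translation. The action descends to $\overline{E} \setminus \bigcup_i \Int V_i$. It extends over $D(b)$, because $D(b)$ is the mapping cylinder of the quotient of $\partial V_0$ by a circle subgroup of $T^2$.

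For $i \ge 1$, the sphere $\partial V_i$ is the product of $T^2$ with an interval, with a circle collapsed at each end. The two circles are $y$ and its image under $t_{x_{k_i}}^{\pm 1}$, and they form a basis. So the action on $\partial V_i$ is the standard action on $S^3$, and it extends over a $4$-ball. By Cerf's theorem, replacing $V_i$ with this ball does not change the diffeomorphism type.

Thus $M'$ carries an effective smooth $T^2$-action. By Orlik and Raymond \cite{or}, a closed simply-connected $4$-manifold with such an action is diffeomorphic to a connected sum of copies of $S^4$, $\CP$, $\CPb$ and $S^2 \times S^2$. Proposition \ref{prop:S1} leaves only $\#2n\CP$.
\end{proof}

\subsection{The sphere $S_0$}

The torus $T$ meets $V_0$ in an annulus made up of orbits of the circle action on $V_0$. So $T \setminus \Int V_0$ is an annulus bounded by two orbits. Each of these bounds a fibre of $D(b)$. Let $S_0 \subset M'$ be the union of $T \setminus \Int V_0$ with these two fibres. We orient $T$ and $S_0$ so that $T$ agrees with $S$, and $S_0$ with $T$, where they overlap.

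\begin{proposition}\label{prop:S0}
The complement $M' \setminus S_0$ is simply-connected and contains an embedded torus of self-intersection $b > 0$. Moreover, $[S_0] = \Phi_*[S_1]$.
\end{proposition}
\begin{proof}
The part of $M' \setminus S_0$ outside $D(b)$ is the restriction of $E$ to a disc containing the critical values of the $2n$ nodal fibres. Its fundamental group is the quotient of $\mathbb{Z}^2$ by the classes $x + k_i y$, $1 \le i \le 2n$. This is trivial by Lemma \ref{lem:word}. The part inside $D(b)$ is a disc bundle over an annulus, whose fundamental group is carried by the common boundary of the two parts. So $M' \setminus S_0$ is simply-connected.

Let $\Sigma$ be the zero section of $D(b)$. The two fibres in $S_0$ cap off the two ends of an annulus of orbits, so they have opposite orientations. Hence $\Sigma$ meets $S_0$ in exactly two points, with opposite signs. Tubing $\Sigma$ to itself along an arc in $S_0$ gives a torus in $M' \setminus S_0$ which is homologous to $\Sigma$. It has self-intersection $b$.

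It remains to compare the homology classes. Since $\partial V_0$ is a lens space,
\[
H_2(M';\mathbb{Q}) = H_2(\overline{E} \setminus \Int V_0 ; \mathbb{Q}) \oplus \mathbb{Q}[\Sigma].
\]
The class $[S_0]$ pairs to zero with $\Sigma$. It pairs with a class $u$ in the first summand to give $T \cdot u$, computed in $\overline{E}$.

The same is true of $\Phi_*[S_1]$. Indeed, $H_2(Q'';\mathbb{Q})$ is the orthogonal complement of $C$ in $H_2(Q;\mathbb{Q})$, and $S$ has zero intersection number with every sphere of $G \cup s \cup R$. So $\Phi_*[S_1] \cdot \Sigma = 0$. Inside $W$ the sphere $S_1$ coincides with $T$, and $\Phi|_W$ is the restriction of a diffeomorphism of $\overline{E}$ which acts trivially on homology. So $\Phi_*[S_1] \cdot u = T \cdot u$. The intersection form of $M'$ is non-degenerate and $H_2(M')$ is torsion-free, so the two classes are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
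Use Proposition \ref{prop:std} to identify $M$, $M'$ and $\#2n\CP$. By Propositions \ref{prop:S1} and \ref{prop:S0}, the spheres $S_0,S_1$ are homologous and have simply-connected complements. Their square is $a \ne 0$, so they are topologically isotopic by Proposition \ref{prop:top}. The statement about tori is contained in Propositions \ref{prop:S1} and \ref{prop:S0}. Both complements have positive definite intersection form of rank $2n-1$. So a diffeomorphism between them would preserve orientation, and hence self-intersection numbers. This is impossible.
\end{proof}

\section{A sphere and its complex conjugate}\label{sec:B}

\subsection{Construction}

A \emph{right-handed $4$-move} on a knot inserts four right-handed half twists into two adjacent strands. We call it \emph{parallel} or \emph{antiparallel} according to the relative orientation of the strands.

\begin{lemma}\label{lem:four}
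A right-handed $4$-move on a knot $K$ can be realised by one right-handed full twist along an unknot $L$ disjoint from $K$. The linking number of $L$ with $K$ is $\pm 3$ for a parallel move and $\pm 1$ for an antiparallel move.
\end{lemma}
\begin{proof}
Write $K$ as the braid-like closure of a $2$-string tangle $P$, in such a way that the move replaces $P$ by $P\sigma_1^4$. Add a third, vertical, string to $P$. By a Reidemeister I move, $K$ is also the closure of the $3$-string tangle $P\sigma_2^{-1}$. Let $L$ be the axis of this closure.

The full twist on three strings is $\sigma_2\sigma_1^2\sigma_2\sigma_1^2$. So twisting along $L$ gives the closure of $P\sigma_1^2\sigma_2\sigma_1^2$. A second Reidemeister I move identifies this with the closure of the $2$-string tangle $P\sigma_1^4$. The second and third closing strands run in the same direction, which gives the linking numbers.
\end{proof}

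Let $J(i,j)$ be the boundary of the plumbing of two unknotted bands with $i$ and $j$ right-handed full twists. Thus $J(-1,-1)$ is the right-handed trefoil, $J(1,-1)$ is the figure-eight knot and $J(1,1)$ is the left-handed trefoil. Adding two full twists to a band is an antiparallel right-handed $4$-move. Writing $\widehat{\sigma^k}$ for the closure of the $2$-braid $\sigma_1^k$, we obtain a sequence of four right-handed $4$-moves
\begin{equation}\label{eq:loop}
\widehat{\sigma^{-1}} \longrightarrow \widehat{\sigma^{3}} = J(-1,-1) \longrightarrow J(1,-1) \longrightarrow J(1,1) = \widehat{\sigma^{-3}} \longrightarrow \widehat{\sigma^{1}}.
\end{equation}
It begins and ends with the unknot. The first and last moves are parallel and the other two are antiparallel.

\begin{proposition}\label{prop:exist}
The class $(3,3,1,1) \in H_2(\#4\CP)$ is represented by a sphere with simply-connected complement.
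\end{proposition}
\begin{proof}
Suppose $K'$ is obtained from $K$ by a right-handed full twist along $L$. Attach a $(-1)$-framed $2$-handle to $S^3 \times [0,1]$ along $L \times \{1\}$. The result is a twice-punctured $\CPb$, in which $K \times [0,1]$ is an annulus from $K$ to $K'$. This annulus has intersection number $\pm \mathrm{lk}(K,L)$ with a generator of second homology. Its exterior is obtained from a collar on the exterior of $K$ by attaching one $2$-handle.

Stack the four cobordisms given by \eqref{eq:loop} and Lemma \ref{lem:four}. Cap off both ends with $4$-balls containing trivial discs. We obtain a sphere in $\#4\CPb$ whose class has coordinates $\pm 3, \pm 1, \pm 1, \pm 3$. The exterior of the bottom disc has fundamental group $\mathbb{Z}$, generated by a meridian, and no later stage introduces a generator. So the complement of the sphere has cyclic fundamental group. This group is trivial, because the class is primitive. Finally, reverse the orientation, reorder the summands, and adjust the signs by conjugating individual summands.
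\end{proof}

\subsection{The obstruction}

Let $Z$ be a closed simply-connected $4$-manifold with $b_+(Z) > 1$. Its Seiberg--Witten invariants are integers which depend on an orientation of a maximal positive definite subspace $H^+(Z)$ of real second homology. They change sign when this orientation is reversed. Morgan and Szab\'o \cite{ms} proved that if $Z$ is homotopy equivalent to the $K3$ surface, then the invariant of its spin structure is odd. Every diffeomorphism preserves the spin structure, and a non-zero integer is not equal to its negative. Hence:

\begin{theorem}[\cite{ms}]\label{thm:ms}
Every diffeomorphism of a homotopy $K3$ surface preserves the orientation of $H^+$.
\end{theorem}

\begin{proposition}\label{prop:det}
Let $S \subset X = \#4\CP$ be a sphere in the class $\xi = (3,3,1,1)$. If $f$ is a diffeomorphism of $X$ with $f(S) = S$, then $f_*$ has determinant $+1$ on $\xi^\perp$.
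\end{proposition}
\begin{proof}
Since $X$ has non-zero signature, $f$ preserves orientation. Identify $\nu(S)$ with the unit disc bundle of $\mathcal{O}(20) \to \mathbb{CP}^1$. Let $\rho$ be the identity of $\nu(S)$ if $f$ preserves the orientation of $S$, and let $\rho$ be complex conjugation otherwise.

We first isotope $f$ so that it equals $\rho$ on $\nu(S)$. By Smale's theorem \cite{sma} we can arrange that $f = \rho$ on $S$. By uniqueness of tubular neighbourhoods we can then arrange that $\rho^{-1}f$ acts on $\nu(S)$ by fibrewise rotations. These are given by a map $S^2 \to S^1$. This map is null-homotopic, so a further isotopy removes it.

Blow up $19$ real points of $S$, with exceptional classes $e_1, \dots , e_{19}$. The proper transform $\widetilde{S}$ represents $\xi - \sum_i e_i$, which is characteristic and has square $1$. Therefore
\[
X \# 19\CPb = Z \# \CP,
\]
where $Z$ is obtained by replacing $\nu(\widetilde{S})$ with a $4$-ball. The manifold $Z$ is simply-connected. Its intersection form is the orthogonal complement of $[\widetilde{S}]$, so it is even, with $b_+ = 3$ and $b_- = 19$. Thus $Z$ is a homotopy $K3$ surface.

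The map $\rho$ lifts to the blow-up and preserves $\widetilde{S}$. The lift has order at most two, so it preserves a tubular neighbourhood of $\widetilde{S}$. Hence $f$ induces a diffeomorphism of the complement of this neighbourhood. By Cerf's theorem, this extends to a diffeomorphism $\hat{f}$ of $Z$.

The lattice $\xi^\perp \subset H_2(X)$ is contained in $H_2(Z)$, and $\hat{f}_* = f_*$ on it. It is positive definite of rank $3$, so it spans a choice of $H^+(Z)$. The result now follows from Theorem \ref{thm:ms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Existence is Proposition \ref{prop:exist}. Let $S$ be any sphere in the class $\xi$ with simply-connected complement. Then $\overline{S}$ has the same two properties, so it is topologically isotopic to $S$ by Proposition \ref{prop:top}.

Suppose that $\overline{S}$ is smoothly isotopic to $S$. By isotopy extension, there is a diffeomorphism $g$ which acts trivially on homology and takes $\overline{S}$ to $S$. Then $f = g \circ c$ preserves $S$ and acts as $-1$ on $H_2(X)$. Its determinant on $\xi^\perp$ is $(-1)^3 = -1$, which contradicts Proposition \ref{prop:det}.
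\end{proof}

\begin{remark}
The two theorems exhibit different phenomena. The complements of $S$ and $\overline{S}$ are diffeomorphic, by means of $c$. What we have shown is that no diffeomorphism of $\#4\CP$ taking one sphere to the other can act trivially on homology. In Theorem \ref{thm:A} there is no diffeomorphism at all between the complements.
\end{remark}

\end{document}
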